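\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\def\codim{{\rm{codim\,}}}
\def\gr{{\rm{gr\,}}}
\def\tr{{\rm{tr\,}}}
\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{Polynomial removal in groups, and matchings\\ smaller than the group ring predicts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the arithmetic removal lemma with polynomial bounds in all finite Abelian groups
of bounded exponent, in the powers of any fixed solvable group, and more generally in groups
which factor uniformly into boundedly many Abelian subgroups of bounded exponent. This extends
the theorems of Fox--Lov\'asz and Fox--Lov\'asz--Sauermann for $\F_p^n$. We get more than removal:
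one may delete $\eps|G|$ elements from each set, looking at this set only, so that \emph{every}
product of $k\geqslant 3$ remaining elements has at least $\eps^C|G|^{k-1}$ representations.
With this tool we disprove, for $p$-groups, Petrov's conjecture that zero divisors in the group ring
determine the size of multiplicative matchings. For every prime $p$ and every $k\geqslant 3$
there are $p$-groups whose $k$-matchings are smaller, by a power of $|G|$, than the slice rank
over every field.
\end{abstract}

Throughout, $C_N$ is the cyclic group of order $N$, $k\geqslant 3$ is an integer, and
$$
\kappa_{N,k}=\min_{0<x\leqslant 1}x^{-(N-1)/k}(1+x+\dots+x^{N-1}),\qquad \kappa_N=\kappa_{N,3}.
$$
A \emph{$k$-matching} in a group $G$ is a family of tuples $(x_{1j},\dots,x_{kj})$, $j\in\Lambda$,
such that $x_{1j_1}\cdots x_{kj_k}=1$ if and only if $j_1=\dots=j_k$. The elements $x_{ij}$ with
given $i$ form the $i$-th \emph{colour}. Let $\mu_k(G)$ be the largest size of a $k$-matching.

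After the work of Croot--Lev--Pach \cite{CLP} and Ellenberg--Gijswijt \cite{EG}, Petrov \cite{P}
found a group ring explanation of the cap set bound. He showed that $\mu_k(G)\leqslant M_k(G)$, where
$M_k(G)$ is the least value of $\sum\codim X_i$ over all fields $\F$ and all subspaces
$X_i\subset\F[G]$ with $X_1\cdots X_k=0$. If we only ask that the coefficient of $1$ vanishes on
$X_1\cdots X_k$, the least value for a given field is the \emph{slice rank}. For $G=C_N^n$ with $N$ a prime power
this bound is sharp up to $|G|^{o(1)}$ \cite{KSS,No,Pe,LS}. Petrov conjectured that
$\mu_k(G)=M_k(G)|G|^{o(1)}$ for all groups, and suggested $p$-groups over $\F_p$ as the case to
begin with. Pratt \cite{Pr} refuted the general statement using the quasirandom groups ${\rm PSL}_2(\F_p)$.
A $p$-group is far from quasirandom, and to my knowledge this case remained open.

A stronger way to say that matchings are small is a removal lemma: if $x_1\cdots x_k=1$ has fewer than
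$\delta|G|^{k-1}$ solutions with $x_i\in A_i$, then all of them may be destroyed by deleting $\eps|G|$ elements
from each $A_i$. Green \cite{Gr} proved this for Abelian groups and Kr\'al', Serra and Vena \cite{KSV} for all
groups, with tower type bounds. In large cyclic groups Behrend's construction rules out
$\delta=\eps^C$. For $\F_p^n$ such a polynomial bound was obtained by Fox and Lov\'asz \cite{FL} when $k=3$, and by Fox,
Lov\'asz and Sauermann \cite{FLS} for all $k$. I do not know of an earlier polynomial bound
even for $C_4^n$, the group of \cite{CLP}.

We prove polynomial removal for all Abelian groups of bounded exponent and for many non-abelian
groups (Theorem~\ref{removal}). Then we combine it with characters in characteristic $0$ and zero divisors
in characteristic $p$, and disprove the conjecture for $p$-groups (Theorem~\ref{gap}).

\section{Example: the group $C_4^n$}

This section is only an outline. Suppose that $a_i$ is a typical element of a dense set $A_i$, $i=1,2,3$, and
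we want many representations of $a_1+a_2+a_3$. As in \cite{FL}, it is natural to take a small random subgroup
$U$, to find one more representation $(a_i+u_i)$ with $u_i\in U$, and to average over $U$.
In $C_4^n$ there is an obstacle. All $u_i$ may have order at most $2$, and such
triples form an exponentially small part of all triples. We must force the new representation to leave the cosets of $2U$.

Let $U=C_4^m$. Petrov's ideal with zero cube has codimension at most $\kappa_4^m$. This is shared among $2^m$
cosets of $2U$, so a typical coset gets at most $(\kappa_4/2)^m=(1.80\dots)^m$. On the other hand, we may assume by induction
that the cosets $a_i+2U$ carry many representations. Then they carry a good part of an optimal
matching of $C_2^m$, whose size is about $\kappa_2^m=(1.88\dots)^m$. The second number is larger, so these
representations can cancel only against representations from other cosets. Thus the \emph{lower}
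bound of Kleinberg, Sawin and Speyer is used to prove an upper bound.

\section{Linear algebraic lemmata}

The first lemma is Tao's lemma on diagonal tensors, in the form given in \cite[Lemma 2 and its Corollary]{P}.

\begin{lemma}\label{diag}
Let $Y_1,\dots,Y_k$ be subspaces of $\F^\Lambda$ such that $\sum_{j\in\Lambda}f_1(j)\cdots f_k(j)=0$
whenever $f_i\in Y_i$. Then $|\Lambda|\leqslant\sum\codim Y_i$.
\end{lemma}

A random subset is called \emph{$\eta$-random} if it contains each element independently with
probability $\eta$. The next lemma is a standard sampling argument.

\begin{lemma}\label{sample}
Let $W_b$, $b\in B$, be a finite family of subspaces of a $t$-dimensional space, and put $W_S=\sum_{b\in S}W_b$. Let $d(b)$ be the
expected dimension of $(W_b+W_S)/W_S$ for an $\eta$-random $S\subset B\setminus\{b\}$. Then
$\sum_b d(b)\leqslant t/\eta$.
\end{lemma}

\begin{proof}
Fix $S\subset B$ and add the subspaces $W_b$, $b\in S$, one by one. At step $b$ the dimension grows by at least
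$\dim W_S/W_{S\setminus\{b\}}$. Hence $\sum_{b\in S}\dim W_S/W_{S\setminus\{b\}}\leqslant t$. For an $\eta$-random $S\subset B$
the expectation of the left side is $\eta\sum_b d(b)$.
\end{proof}

We also collect three facts about $\kappa_{N,k}$. The monotonicity in (b) is observed in \cite{P}.

\begin{lemma}\label{kappa}
{\rm(a)} Let $N\geqslant2$. The minimum defining $\kappa_{N,k}$ is attained at some $x\in(0,1)$. Put $d_0=n(N-1)/k$.
For every real $d$, at most $\kappa_{N,k}^n\,x^{d_0-d}$ points of $\{0,\dots,N-1\}^n$ have sum of coordinates at most $d$.

{\rm(b)} The sequence $\theta_N=\kappa_{N,k}/N$, $N\geqslant1$, strictly decreases, and $\theta_N\geqslant1/k$.

{\rm(c)} For fixed $N$ and $k$ we have $\mu_k(C_N^n)\geqslant\kappa_{N,k}^{n-o(n)}$.
\end{lemma}

\begin{proof}
Part (c) is the theorem of \cite{KSS,No,Pe} for $k=3$ and of \cite{LS} for all $k$; for $N=1$ it is trivial.

For $N\geqslant 2$ let $\xi_N$ be uniform on $\{0,\frac1{N-1},\dots,1\}$. Then
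$\theta_N=\min_{0<y\leqslant1}\mathbb{E}\,y^{\xi_N-1/k}$. This function of $y$ is unbounded near $0$ and has positive derivative
at $1$. So the minimum is interior and $\theta_N<1=\theta_1$. The bound in (a) follows by summing
$x^{s-d}$ over all points, where $s$ is the sum of coordinates. Also
$\theta_N\geqslant\mathbb{P}(\xi_N\leqslant1/k)\geqslant1/k$.

Take $N$ balls, of which $j$ are black, with $j$ uniform on $\{0,\dots,N\}$, and throw away a random ball.
The proportion of black balls is distributed as $\xi_{N+1}$ before and as $\xi_N$ after, and the former is the
conditional expectation of the latter. The strict Jensen inequality gives $\theta_{N+1}<\theta_N$.
\end{proof}

If $N$ is a power of $p$ and $\F$ has characteristic $p$, then
$\F[C_N^n]\cong\F[z_1,\dots,z_n]/(z_1^N,\dots,z_n^N)$. By (a), the monomials of degree greater than $n(N-1)/3$ span an ideal $X$ with
\begin{equation}\label{ideal}
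X^3=0,\qquad\codim X\leqslant\kappa_N^n .
\end{equation}

\section{Abelian $p$-groups}

In this section groups are written additively, and $[u]$ is the element of the group algebra corresponding to $u$.
The following theorem may be viewed as a counting version of the covering theorems of
Ellenberg \cite{El} and Petrov \cite[Theorem 4]{P}.

\begin{theorem}\label{core}
For every prime power $N$ there is a constant $C$ with the following property. Let $K=C_N^R$ and $0<\eps\leqslant1/2$.
To each set $A\subset K$ one may assign a subset $A^\circ\subset A$ with $|A\setminus A^\circ|\leqslant\eps|K|$ so that,
whenever $a_i\in A_i^\circ$ for $i=1,2,3$, the element $a_1+a_2+a_3$ has at least $\eps^C|K|^2$ representations as
$x_1+x_2+x_3$ with $x_i\in A_i$.
\end{theorem}

We call $A^\circ$ the \emph{core} of $A$.

\begin{proof}
We use induction over the powers $N$ of a prime $p$. The case $N=1$ is trivial. Let $N\geqslant p$, and apply the
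theorem, with $\eps/2$ in place of $\eps$, in each coset of $pK\cong C_{N/p}^R$. We get subsets $A'\subset A$ with
$|A\setminus A'|\leqslant\eps|K|/2$ and a number $\beta=(\eps/2)^{C'}$ such that
\begin{equation}\label{rich}
\#\{(v_1,v_2,v_3)\in(pK)^3:\ v_1+v_2+v_3=0,\ a_i+v_i\in A_i\}\geqslant\beta|pK|^2
\quad\text{for }a_i\in A_i'.
\end{equation}

\emph{The auxiliary group.} Let $U=C_N^n$, where $n\geqslant3$ is chosen below. Let $u\mapsto\bar u$ be the projection onto
$\bar U=U/pU=\F_p^n$, and let $\varphi:U\to K$ be a uniformly random homomorphism. If $\bar u_1,\bar u_2$ are
linearly independent, then $(\varphi(u_1),\varphi(u_2))$ is uniform on $K^2$.

The restriction of $\varphi$ to $pU\cong C_{N/p}^n$ is a uniformly random homomorphism to $pK$. For $N>p$, at least half of
the pairs $(w_1,w_2)\in(pU)^2$ are independent modulo $p^2U$, and then $(\varphi(w_1),\varphi(w_2))$ is uniform on $(pK)^2$.
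For $N=p$ this uniformity is trivial. Take a largest $3$-matching in $pU$, translate it by a random
triple with zero sum, and keep the triples whose first two entries form such a pair. We get a $3$-matching $\M$ in $pU$ with
$|\M|\geqslant\frac12\mu_3(C_{N/p}^n)$, each triple of which is sent by $\varphi$ to a uniformly distributed
zero-sum triple of $pK$.

Let $X\subset\F_p[U]$ be the ideal from \eqref{ideal} and let $t=\codim X$. By Lemma \ref{kappa}(b) we have
$\kappa_N<p\,\kappa_{N/p}$. So, by Lemma \ref{kappa}(c), the ratio $t/(p^n|\M|)$ decays exponentially in $n$. Fix
$n=O_N(\log(1/\eps))$ such that
\begin{equation}\label{choice}
\frac{t}{p^n|\M|}\leqslant\frac{\eps\beta^2}{144p}.
\end{equation}

\emph{Definition of the core.} For $A\subset K$ and $a\in K$ put $\widehat A=\{u\in U:a+\varphi(u)\in A\}$. For $b\in\bar U$ let
$W_b\subset\F_p[U]/X$ be spanned by the images of those $[u]$ for which $u\in\widehat A$ and $\bar u=b$. Let $\eta=1/(3p)$, let $S$ be
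an $\eta$-random subset of $\bar U\setminus\{0\}$ independent of $\varphi$, and put
$$
d=\dim(W_0+W_S)/W_S,\qquad D_A(a)=\mathbb{E}_{\varphi,S}\,d .
$$
Fix $\varphi$ and $a$. Replacing $a$ by $a+\varphi(u)$ translates $\widehat A$ by $-u$. Since $X$ is an ideal, this translation
acts on $\F_p[U]/X$, and $\mathbb{E}_S\,d$ becomes the number $d(\bar u)$ of Lemma \ref{sample}. Averaging over $u$, then over
$a$ and $\varphi$, we see that the mean of $D_A$ on $K$ is at most $t/(\eta p^n)$. Define
$$
A^\circ=\Bigl\{a\in A':\ D_A(a)\leqslant\frac{6p\,t}{\eps p^n}\Bigr\}.
$$
By Markov's inequality $|A'\setminus A^\circ|\leqslant\eps|K|/2$, so $|A\setminus A^\circ|\leqslant\eps|K|$.

\emph{One new representation.} Let $a_i\in A_i^\circ$. Choose three $\eta$-random sets $S_1,S_2,S_3\subset\bar U\setminus\{0\}$,
independent of $\varphi$ but not of each other, so that
\begin{equation}\label{lines}
\text{no line through the origin of $\bar U$ meets two of the sets $S_i$.}
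\end{equation}
This is possible because an $\eta$-random set meets a given line with probability less than $1/3$. So on each line the three events
may be made disjoint, and different lines are treated independently. Let $\widehat A_i$ and $d_i$ be defined as above from
$A_i,a_i,\varphi,S_i$.

Let $(w_{1j},w_{2j},w_{3j})$, $j\in\Lambda$, be the triples of $\M$ lying in $\widehat A_1\times\widehat A_2\times\widehat A_3$.
By \eqref{rich} we have $\mathbb{E}|\Lambda|\geqslant\beta|\M|$, so $|\Lambda|\geqslant\beta|\M|/2$ with probability at least $\beta/2$.
By \eqref{choice},
$$
\mathbb{E}(d_1+d_2+d_3)\leqslant\frac{18p\,t}{\eps p^n}\leqslant\frac{\beta^2|\M|}{8},
$$
so $d_1+d_2+d_3\geqslant\beta|\M|/2$ with probability at most $\beta/4$. Thus with probability at least $\beta/4$ we have
$|\Lambda|>d_1+d_2+d_3$. Suppose that this happens.

Let $Y_i$ consist of the functions $f\in\F_p^\Lambda$ for which $\sum_jf(j)[w_{ij}]$ is congruent modulo $X$ to a
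linear combination of elements $[u]$ with $u\in\widehat A_i$ and $\bar u\in S_i$. Then $\codim Y_i\leqslant d_i$. By Lemma \ref{diag} there are
$f_i\in Y_i$ with $\sum_jf_1(j)f_2(j)f_3(j)\ne0$. So we have elements
$$
F_i=\sum_{j\in\Lambda}f_i(j)[w_{ij}]+F_i'\in X,
$$
where $F_i'$ is supported on $\{u\in\widehat A_i:\bar u\in S_i\}$. Look at the coefficient of $[0]$ in $F_1F_2F_3=0$.
Since $\M$ is a matching, the three sums over $\Lambda$ contribute $\sum_jf_1(j)f_2(j)f_3(j)\ne0$. Something must cancel this.
Hence there are $u_i\in\widehat A_i$ with $u_1+u_2+u_3=0$ such that $\bar u_i\in S_i\cup\{0\}$ and not all $\bar u_i$ vanish.
At least two of the $\bar u_i$ are non-zero, and by \eqref{lines} they are not proportional. Therefore $\bar u_1$ and $\bar u_2$ are linearly independent.

\emph{Counting.} Let $a_1+a_2+a_3$ have $\rho|K|^2$ representations. For fixed $u_1,u_2,u_3$ with zero sum and with independent
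$\bar u_1,\bar u_2$, the probability that $u_i\in\widehat A_i$ for all $i$ equals $\rho$. So $|U|^2\rho\geqslant\beta/4$, and
$\rho\geqslant\beta/(4N^{2n})\geqslant\eps^C$.
\end{proof}

\begin{corollary}
Theorem \ref{core} holds for any number $k\geqslant3$ of summands, with at least $\eps^{C}|K|^{k-1}$ representations and $C=C(N,k)$.
\end{corollary}

\begin{proof}
Use Theorem \ref{core} with $\eps/k$, and let $\beta|K|^2$ be the bound it gives. Put $A^{(0)}=A$, let $A^{(j+1)}$ be the core of $A^{(j)}$, and take
$A^{(k-2)}$ as the new core. Start with $a_i\in A_i^{(k-2)}$. At step $j=1,\dots,k-2$ change the summands with numbers $j$, $k-1$, $k$,
keeping their sum. Before the step they lie in the sets $A_i^{(k-1-j)}$, so there are at least $\beta|K|^2$ ways to put them in the sets
$A_i^{(k-2-j)}$. In particular the $j$-th summand, which is not changed later, may be given at least $\beta|K|$ values. Using this for $j<k-2$ and the
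full count for $j=k-2$, we get at least $\beta^{k-2}|K|^{k-1}$ representations.
\end{proof}

\section{Products of Abelian subgroups}

We return to multiplicative notation. Subgroups $H_1,\dots,H_s$ form a \emph{uniform factorization} of $G$ if
the product $h_1\cdots h_s$ of independent uniform elements $h_j\in H_j$ is uniform on $G$.

\begin{theorem}\label{removal}
For all $m$, $s$ and $k\geqslant3$ there is a constant $C$ with the following property. Let a finite group $G$ have a uniform factorization into $s$
Abelian subgroups of exponent dividing $m$, and let $0<\eps\leqslant1/2$. To each $A\subset G$ one may assign $A^\circ\subset A$ with
$|A\setminus A^\circ|\leqslant\eps|G|$ so that, whenever $a_i\in A_i^\circ$, the element $a_1\cdots a_k$ has at least $\eps^C|G|^{k-1}$
representations as $x_1\cdots x_k$ with $x_i\in A_i$.

In particular, if $x_1\cdots x_k=1$ has fewer than $\eps^C|G|^{k-1}$ solutions with $x_i\in A_i$, then it has no solutions with $x_i\in A_i^\circ$.
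\end{theorem}

The case $s=1$ covers all Abelian groups of bounded exponent. The Heisenberg groups over $\F_p$ need $s=3$.
If $G_0$ is solvable, take a subnormal series with cyclic factors and lift a generator of each factor. The resulting cyclic subgroups form a uniform factorization of $G_0$,
and their $n$-th direct powers form one of $G_0^n$. So the theorem holds for $G_0^n$ with $C$ independent of $n$.

\begin{proof}
Each $H_j$ is a direct product of at most $\log_2m$ groups of the form $C_N^R$, where $N$ is a prime power dividing $m$.
After increasing $s$ we may assume that every $H_j$ has this form. Put $\eps'=\eps/(2k)^{s+1}$. Let $\beta=(\eps')^{C_0}$ be a proportion of
representations guaranteed in all $H_j$ by the Corollary, with parameter $\eps'$.

As in \cite{KSV}, replace $A$ by the graph $E=\{(y,y')\in G^2:y^{-1}y'\in A\}$. It is invariant under the action $(y,y')\mapsto(gy,gy')$.

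Let $H$ be one of the $H_j$, and let $F\subset G^2$ be any $H$-invariant set. Fix representatives of the right cosets of $H$. For two
representatives $r,r'$ we have
$$
F\cap(Hr\times Hr')=\{(gr,g'r'):\ g,g'\in H,\ g^{-1}g'\in B\}
$$
for some $B\subset H$. Replace each such $B$ by its core. We get $F^\circ\subset F$ with $|F\setminus F^\circ|\leqslant\eps'|G|^2$.
The Corollary says the following.

$(*)$ Let $(y_{i-1},y_i)\in F_i^\circ$ for $i=1,\dots,k$. Let $h_1,\dots,h_{k-1}$ be independent and uniform in $H$, and $h_0=h_k=1$.
Then with probability at least $\beta$ we have $(h_{i-1}y_{i-1},h_iy_i)\in F_i$ for all $i$.

Now define subsets of $E$, starting with $E^0=E$. Let $F^j$ be the union of the $H_j$-orbits in $E$ of which at most a
$\frac1{2k}$ part lies outside $E^{j-1}$, and let $E^j=(F^j)^\circ$, taken with respect to $H_j$. Then
$$
|E\setminus E^j|\leqslant2k|E\setminus E^{j-1}|+\eps'|G|^2,
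$$
so $|E\setminus E^s|\leqslant(2k)^s\eps'|G|^2$. Let $A^\circ$ be the set of $a\in A$ such that $(y,ya)\notin E^s$ for at most $|G|/(2k)$ values of $y$.
Then $|A\setminus A^\circ|\leqslant\eps|G|$.

Let $a_i\in A_i^\circ$ and $z=a_1\cdots a_k$. Call a tuple $(y_0,\dots,y_{k-1})$ \emph{$j$-admissible} if, with $y_k=y_0z$, we have
$(y_{i-1},y_i)\in E_i^j$ for all $i$. For at least half of all $y_0$ the tuple $y_i=y_0a_1\cdots a_i$ is $s$-admissible. Fix such a tuple.

Suppose that a tuple is $j$-admissible, and multiply its entries on the left by independent uniform elements of $H_j$. The result is $(j-1)$-admissible with
probability at least $\beta/2$. Indeed, we may first multiply $y_1,\dots,y_{k-1}$ only. By $(*)$, with probability at least $\beta$ all
$k$ pairs lie in the sets $F_i^j$. Then we multiply all entries by a common uniform element of $H_j$, and each pair misses $E_i^{j-1}$ with probability at most $\frac1{2k}$.

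Do this for $j=s,s-1,\dots,1$. Since the factorization is uniform, the final tuple is uniform on $G^k$. It is $0$-admissible with probability at least
$(\beta/2)^s\geqslant\eps^C$. But this probability equals the number of representations of $z$ divided by $|G|^{k-1}$.
\end{proof}

\section{Matrix $p$-groups}

\begin{theorem}\label{gap}
For every prime $p$ and every $k\geqslant3$ there are a power $N$ of $p$ and $c>0$ with the following property. For each large $n$ divisible by $3$
there is a group $G$ of order $N^n$ and exponent $N$ such that
$$
\mu_k(G)\leqslant\kappa_{N,k}^n\,|G|^{-c},
$$
while $M_k(G)$, and the slice rank over every field, are at least $\kappa_{N,k}^{n-o(n)}$.
\end{theorem}

The groups are congruence subgroups of ${\rm SL}_2$. Let $n=3r$ and $q=p^r$. Let $\O$ be the quotient of $(\mathbb{Z}/p^\ell)[T]$ by a monic polynomial
of degree $r$ which is irreducible modulo $p$. The ideals of $\O$ are the $p^j\O$, and $\O/p\O=\F_q$. Put
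$$
G_j=\{g\in{\rm SL}_2(\O):g\equiv1\bmod p^j\},\qquad G=G_2,\qquad Z=G_L,\qquad V=G/Z,
$$
where the integers $6<L<\ell$ will depend on $p$ and $k$ only. Let $N=p^{\ell-2}$ and $N'=p^{\ell-L}$.
Write $u^+(b)$ and $u^-(b)$ for the upper and lower unitriangular matrices with entry $b$. Every element of $G_j$, $j\geqslant 1$, factors uniquely as
\begin{equation}\label{iwahori}
u^-(b)\,{\rm diag}(\alpha,\alpha^{-1})\,u^+(b'),\qquad b,\ b',\ \alpha-1\in p^j\O .
\end{equation}
So $|G|=N^n$ and $|Z|=(N')^n$. Reducing \eqref{iwahori} modulo $p^L$, we see that $V$ has a uniform factorization into three Abelian subgroups of exponent dividing $p^L$.

In characteristic $p$ the group ring can hardly tell $G$ from $C_N^n$. The next lemma is a special case of the theory of Jennings and Lazard.

\begin{lemma}\label{graded}
Let $2\leqslant j<\ell$, let $\F$ have characteristic $p$, and filter $\F[G_j]$ by the powers of the augmentation ideal $I$. Then
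$\gr\F[G_j]\cong\F[z_1,\dots,z_n]/(z_1^{p^{\ell-j}},\dots,z_n^{p^{\ell-j}})$, where all $z_i$ have degree $1$.
\end{lemma}

\begin{proof}
For $i\geqslant2$ we have $(1+p^iY)^p\equiv1+p^{i+1}Y\pmod{p^{i+2}}$. Hence $G_j$ has exponent $p^{\ell-j}$, and $G_{j+1}$ and $G_{j+2}$ are generated by the
$p$-th and by the $p^2$-th powers of elements of $G_j$, respectively. Since $|G_j/G_{j+1}|=p^n$, the group $G_j$ has $n$ generators. Every commutator $g$ lies in
$G_{2j}\subset G_{j+2}$, so $g-1\in I^{p^2}\subset I^3$. Thus the graded algebra is commutative and is generated by $n$ elements of degree $1$ whose
$p^{\ell-j}$-th powers vanish. It remains to compare dimensions.
\end{proof}

\begin{lemma}\label{slice}
Over every field the slice rank for $G$ is at least $\mu_k(C_N^n)$. Hence so is $M_k(G)$.
\end{lemma}

\begin{proof}
Let the coefficient of $1$ vanish on $X_1\cdots X_k$. We may assume that $\F$ is algebraically closed.
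In characteristic $p$ let $T$ be the unit group of the local algebra $\F[G]$. In other characteristics $\F[G]$ is a sum of matrix algebras, and we let $T$ be the group of
invertible diagonal elements. In both cases $T$ is connected and solvable. The tuples of subspaces with the given dimensions and the given vanishing property form a projective variety.
The group $T^k$ acts on it by $X_i\mapsto g_{i-1}X_ig_i^{-1}$, where $g_0=g_k$. By Borel's fixed point theorem \cite[Theorem 10.4]{B} we may assume that $TX_iT=X_i$ for all $i$.

In characteristic $p$ the $X_i$ are then two-sided ideals. Their product is an ideal on which the coefficient of $1$ vanishes, so it is zero.
The spaces of leading forms of the $X_i$ have the same codimensions and zero product in $\gr\F[G]\cong\F[C_N^n]$. Petrov's inequality for $C_N^n$ gives
$\sum\codim X_i\geqslant\mu_k(C_N^n)$.

In other characteristics the $X_i$ are spanned by matrix units. Choose a block of size $d$ with probability $d^2/|G|$, and then independent uniform indices
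$j_1,\dots,j_k=j_0$ in it. Each matrix unit $e_{j_{i-1}j_i}$ is uniform among all $|G|$ matrix units. In their product the coefficient of $1$ is $d/|G|$, which is non-zero as $d$ is a power of $p$.
So one of them always lies outside its $X_i$, and $\sum\codim X_i\geqslant|G|$.
\end{proof}

In characteristic $0$, on the contrary, $G$ is very far from Abelian. The following estimate is of a classical kind.

\begin{lemma}\label{dimension}
A complex representation of $G$ which is non-trivial on $Z$ has dimension at least $q^{L-6}$.
\end{lemma}

\begin{proof}
Suppose that the kernel contains both groups $u^\pm(p^{L-2}\O)$. For $b\in p^{L-2}\O$ it then contains
$$
u^-(p^2)\,u^+(b)\,u^-(-p^2)=\begin{pmatrix}1-p^2b&b\\-p^4b&1+p^2b\end{pmatrix}.
$$
By \eqref{iwahori} it contains ${\rm diag}(\alpha,\alpha^{-1})$ with $\alpha=1-p^2b$, and hence all of $Z$. This is a contradiction.

So the restriction to, say, $u^+(p^2\O)$ contains a character $\chi$ of $p^2\O$ which is non-trivial on $p^{L-2}\O$. Conjugating by diagonal matrices, we see that it
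also contains $b\mapsto\chi(\lambda b)$ for every $\lambda\in1+p^3\O$, because $\lambda$ is the square of an element of $1+p^2\O$. If $\lambda$ and $\lambda'$ give the same character, then
$\chi$ is trivial on the ideal $(\lambda-\lambda')p^2\O$. This ideal must lie in $p^{L-1}\O$, so $\lambda\equiv\lambda'\bmod p^{L-3}$. We get at least $q^{L-6}$ different characters.
\end{proof}

The last lemma uses the zero divisors of $Z$. Extending them from a normal subgroup is an idea of Umans and Sawin \cite{S}, see also \cite{BCCGU}.
The point here is that the saving in $Z$ is \emph{multiplied} by any saving in $V$. Recall that $\theta_N=\kappa_{N,k}/N$.

\begin{lemma}\label{relative}
Let $0<\eps\leqslant1$. If some colour of a $k$-matching in $G$ meets at most $\eps|V|$ cosets of $Z$, then the matching has at most
$k\eps^{1/k}\theta_{N'}^n|G|$ tuples.
\end{lemma}

\begin{proof}
Let it be colour $i_0$. Take $x$ and $d_0$ from Lemma \ref{kappa}(a) for $N'$, and define $\tau$ by $x^\tau=\eps^{1/k}$. Put $d_{i_0}=d_0+(k-1)\tau$ and $d_i=d_0-\tau$ for the other colours $i$.
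Let $X_i=I^{\lfloor d_i\rfloor+1}$, where $I$ is the augmentation ideal of $\F_p[Z]$ and non-positive powers mean the whole algebra. Since $d_1+\dots+d_k=n(N'-1)$, Lemmata
\ref{graded} and \ref{kappa}(a) give
$$
X_1\cdots X_k=0,\qquad\codim X_{i_0}\leqslant\eps^{1/k-1}\kappa_{N',k}^n,\qquad\codim X_i\leqslant\eps^{1/k}\kappa_{N',k}^n\quad(i\ne i_0).
$$
The $X_i$ are invariant under conjugation by $G$. So the ideals $\widetilde X_i=\F_p[G]X_i$ also have zero product, and $\widetilde X_i$ is the direct sum of the spaces $gX_i$ over the cosets $gZ$.

Let $Y_i=\{f\in\F_p^\Lambda:\sum_jf(j)x_{ij}\in\widetilde X_i\}$. Each coset met by colour $i$ imposes at most $\codim X_i$ linear conditions. Hence
$\codim Y_i\leqslant\eps^{1/k}\kappa_{N',k}^n|V|=\eps^{1/k}\theta_{N'}^n|G|$ for all $i$. For $f_i\in Y_i$ the coefficient of $1$ in the product of the corresponding elements is
$\sum_jf_1(j)\cdots f_k(j)$, and it vanishes. Apply Lemma \ref{diag}.
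\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The lower bounds follow from Lemmata \ref{slice} and \ref{kappa}(c). For the upper bound we choose the parameters in the following order.
First take $L$ with
\begin{equation}\label{L}
p^{(L-6)/6}\geqslant2(2k)^k .
\end{equation}
Let $C\geqslant1$ be the constant of Theorem \ref{removal} for $m=p^L$ and $s=3$. It applies to $V$ and depends neither on $\ell$ nor on $n$.
By Lemma \ref{kappa}(b) the sequence $\theta_N$ has a positive limit, so we may take $\ell>L$ with
\begin{equation}\label{ell}
\theta_{N'}\leqslant2^{1/(4Ck)}\,\theta_N .
\end{equation}
Finally, let $n$ be large and put $\eps=2^{-n/(2C)}$.

Suppose that $G$ has a $k$-matching with colours $A_1,\dots,A_k$, of size
\begin{equation}\label{large}
M>2k^2\eps^{1/k}\theta_{N'}^n|G| .
\end{equation}
Since $\theta_{N'}\geqslant1/k$, we have $M\geqslant(2k)^{-n}|G|$. Let $x_i$ be independent and uniform in $A_i$. We estimate
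$P=|V|\cdot\mathbb{P}(x_1\cdots x_k\in Z)$ in two ways.

\emph{From below.} Let $B_i\subset V$ be the set of cosets which contain at least $M/(2k|V|)$ elements of $A_i$, and let $B_i^\circ$ be given by Theorem \ref{removal}.
At most $M/2$ tuples of the matching have their $i$-th entry outside $B_i$ for some $i$. For each $i$, the tuples whose $i$-th entry lies in $B_i\setminus B_i^\circ$ form a matching to
which Lemma \ref{relative} applies. By \eqref{large}, there are fewer than $M/2$ such tuples for all $i$ together. So some tuple projects into $B_1^\circ\times\dots\times B_k^\circ$.
Its product is $1$. Hence at least $\eps^C|V|^{k-1}$ tuples in $B_1\times\dots\times B_k$ have product $1$, and
$$
P\geqslant|V|\cdot\eps^C|V|^{k-1}\cdot(2k|V|)^{-k}=(2k)^{-k}\,2^{-n/2}.
$$

\emph{From above.} We use the mixing estimate of Gowers \cite{Go}, as Pratt does, but only for the representations which do not factor through $V$.
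For an irreducible unitary representation $\rho$ of dimension $d_\rho$ put $T_i(\rho)=\mathbb{E}\,\rho(x_i)$. By Fourier inversion and the definition of a matching,
$$
\sum_\rho d_\rho\,\tr T_1(\rho)\cdots T_k(\rho)=|G|\cdot\mathbb{P}(x_1\cdots x_k=1)=|G|M^{1-k}.
$$
The representations which are trivial on $Z$ contribute exactly $P$. By Parseval's identity $\sum_\rho d_\rho\|T_i(\rho)\|_{\rm HS}^2=|G|/M$.
So for the other representations Lemma \ref{dimension} gives $\|T_i(\rho)\|_{\rm op}^2\leqslant q^{6-L}|G|/M$. Use this for $i\geqslant3$, and the Cauchy--Schwarz inequality for $i=1,2$. We obtain
$$
P\leqslant|G|M^{1-k}+\Bigl(\frac{|G|}M\Bigr)^{k/2}q^{-(L-6)(k-2)/2}
\leqslant(2k)^{kn}\bigl(N^{-n}+p^{-(L-6)n/6}\bigr)\leqslant2\cdot2^{-n},
$$
where the last step follows from \eqref{L}.

For large $n$ the two estimates contradict each other. So \eqref{large} is impossible, and by \eqref{ell}
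$$
\mu_k(G)\leqslant2k^2\,2^{-n/(2Ck)}\,\theta_{N'}^n|G|\leqslant2k^2\,2^{-n/(4Ck)}\,\kappa_{N,k}^n .
$$
This proves the theorem with $c=1/(5Ck\log_2N)$.
\end{proof}

Thus $G$ and $C_N^n$ have isomorphic graded group algebras, but their largest matchings differ by a power of the order.

Some natural cases are not settled here. Our groups are not powers of a fixed group, and I do not know whether Petrov's conjecture holds for the powers of a non-abelian
$p$-group, or for $C_6^n$. Theorem \ref{removal} does not cover all non-abelian groups of bounded exponent. Finally, the constant in Theorem \ref{core} grows
quickly with $N$, because $\kappa_N/(p\,\kappa_{N/p})$ tends to $1$. I expect that this is only a defect of the proof.

\begin{conjecture}
Theorem \ref{core} holds with $C=O(\log N)$.
\end{conjecture}

\end{document}
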